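\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Nearly optimal bilipschitz extension]{Nearly optimal constants for bilipschitz extension from a line to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $L$-bilipschitz embedding of $\R$ into $\R^2$ extends to a $(\sqrt2\,L+O(\log 2L))$-bilipschitz
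self-map of $\R^2$, and the coefficient $\sqrt2$ cannot be lowered to $1.3$. Moreover, the Lipschitz constant
of either the embedding or its inverse can be preserved up to a factor $1+\varepsilon$, while the other
one grows by a factor depending only on $\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Given $0<\ell\le L$, we call a map $f$ between subsets of $\C$ an \emph{$(L,\ell)$-bilipschitz embedding} when
\[
\ell\abs{a-b}\le\abs{f(a)-f(b)}\le L\abs{a-b}
\]
for all $a,b$ in its domain. The term $L$-bilipschitz means $(L,1/L)$-bilipschitz, and an embedding of $\C$ onto
itself is an \emph{automorphism}. Tukia~\cite{Tu,Tu2} discovered that bilipschitz embeddings of a line extend
to automorphisms; other proofs are in~\cite{JK,Ma}. Kovalev showed that the constants need only deteriorate linearly.

\begin{theorem}[\cite{Ko12}]\label{old}
An $(L,\ell)$-bilipschitz embedding $f\colon\R\to\C$ is always the restriction of a
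$(2000L,\ell/120)$-bilipschitz automorphism of $\C$.
\end{theorem}

Subsequent work treated other domains. For circles, a question of Daneri and Pratelli~\cite{DP} was answered
in~\cite{Ko18,Ko19}: linear bounds, with factors of order $10^{14}$, hold in the enclosed disk, but they fail in the
whole plane. Dymond and Kalu\v{z}a~\cite{DK} obtained polynomial bounds for separated nets. For the line,
the factors in Theorem~\ref{old} seem never to have been improved, although~\cite{Ko12} ends by suggesting that both
might be replaced with $2$. Our main result gives a trade-off between the two factors that is close to the best
possible. Here and below $C$ denotes absolute constants, not always the same.

\begin{theorem}\label{main}
Let $f\colon\R\to\C$ be an $(L,\ell)$-bilipschitz embedding and let $0<\ell'<\ell$. Then $f$ extends to an
$(L',\ell')$-bilipschitz automorphism of $\C$ with
\[
L'=\frac{L+C\sqrt{L\ell}\,\log(2L/\ell)}{\sqrt{1-(\ell'/\ell)^2}}.
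\]
\end{theorem}

\begin{corollary}\label{cor}
In Theorem~\ref{main} the following pairs $(L',\ell')$ can be attained.
\begin{enumerate}[\upshape(a)]
\item $(AL,\ell/B)$, if $A,B>1$ satisfy $A^{-2}+B^{-2}<1$ and $L/\ell$ exceeds a threshold depending on $A,B$.
\item $\bigl((1+\varepsilon)L,\ \varepsilon^3\ell/C\bigr)$, for all $L,\ell$ and $0<\varepsilon<1$.
\item $\bigl(CL/\sqrt\varepsilon,\ (1-\varepsilon)\ell\bigr)$, for all $L,\ell$ and $0<\varepsilon<1$.
\end{enumerate}
Furthermore, every $L$-bilipschitz embedding of $\R$ extends to a $(\sqrt2\,L+C\log 2L)$-bilipschitz automorphism.
\end{corollary}

Part (b) is a version of Kirszbraun's theorem for homeomorphisms. It is special to the line: for circles a factor of at
least $\sqrt2$ is unavoidable~\cite[\S5]{Ko19}. The examples in \S\ref{examples} show that neither $L'=L$ nor $\ell'=\ell$
is possible in general, that the order $1/\sqrt\varepsilon$ in (c) is sharp, and that $\sqrt2$ cannot be replaced with $1.3$.
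They also show that, for $L/\ell\to\infty$, the factor $(1-(\ell'/\ell)^2)^{-1/2}$ is asymptotically exact as
$\ell'/\ell\to1$.

We do not track the constant in Theorem~\ref{main}. A separate and shorter argument gives numerical factors valid
for every $L$ and $\ell$.

\begin{theorem}\label{explicit}
Every $(L,\ell)$-bilipschitz embedding $f\colon\R\to\C$ extends to a $(3.4\,L,\ \ell/21)$-bilipschitz automorphism of $\C$.
\end{theorem}

\begin{remark}
These results do not fully settle the suggestion $(L',\ell')=(2L,\ell/2)$. By Corollary~\ref{cor}, each of the two bounds
can always be met with the other constant linear, and both can be met at once when $L/\ell$ is large. Both can also be met when
$L/\ell$ is close to $1$, by Tukia and V\"ais\"al\"a~\cite[Theorem~5.3]{TV}. A compact range of ratios $L/\ell$ remains open.
\end{remark}

The proof of Theorem~\ref{main} uses no conformal mapping. With $\ell$ normalized to be about $1$, the vertical ray over $x$ is sent to a taut string that
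runs from $f(x)$ to infinity and avoids all disks $B(f(t),\abs{t-x})$. The idea of pulling paths tight around obstacles that
have been inflated to leave room for the paths in between comes from homotopic wire routing~\cite{GJ,DEKW,PM}. The main work
here is to find speeds along the strings that keep neighboring strings in step, even when $f(\R)$ spirals.
Theorem~\ref{explicit} follows the scheme of~\cite{Tu2,Ko12}, which composes a Riemann map with a Beurling--Ahlfors
extension. As in~\cite{FKP}, we use a kernel without compact support; ours is chosen to suit Jensen's inequality.

Section~\ref{prelim} lists the tools we need. The strings are constructed in \S\ref{strings} and their distortion is estimated in
\S\ref{fronts}. Theorems~\ref{main} and~\ref{explicit} are proved in \S\ref{mainproof} and \S\ref{explproof}, and the lower bounds
are in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

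We write $\Hp$ for the upper halfplane, $B(a,r)$ for an open disk, and $\langle\cdot,\cdot\rangle$ for the real inner product on $\C$.
The first statement below is due to Ricks~\cite{Ri}; its consequences are standard~\cite[Chapter~II.1]{BH}.

\begin{proposition}\label{cat}
Let $D\subset\C$ be closed, simply connected and rectifiably connected. With its length metric $d_D$, it is a complete
$\mathrm{CAT}(0)$ space. In particular, a locally shortest path in $D$ is the unique shortest path between its endpoints, and if
shortest paths $[a,b]$ and $[b,c]$ meet at an angle of at least $\pi/2$, then
\begin{equation}\label{pyth}
d_D(a,c)^2\ge d_D(a,b)^2+d_D(b,c)^2 .
\end{equation}
\end{proposition}

An embedding of $\R$ is \emph{polygonal} if it is piecewise affine with finitely many vertices and has the same speed on its
two unbounded edges.

\begin{lemma}\label{approx}
If $L\ge3\ell$, an $(L,\ell)$-bilipschitz embedding of $\R$ is a locally uniform limit of polygonal
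$(L_n,\ell_n)$-bilipschitz embeddings with $L_n\to L$ and $\ell_n\to\ell$.
\end{lemma}

\begin{proof}
Pratelli and Radici~\cite{PR} proved that an $L$-bilipschitz map $[0,1]\to\C$ can be uniformly approximated by
$(L+\varepsilon)$-bilipschitz maps with finitely many affine pieces. After scaling, it therefore suffices to consider a
piecewise affine $(K,1)$-bilipschitz map $f\colon[-N,N]\to\C$ with $K\ge3$ and $f(0)=0$, and to continue its restriction to
an interval containing $[-N/(3K),N/(3K)]$ by two rays without changing the constants.

For $0\le r\le N$ let $t_\pm(r)$ be the least $t\ge0$ with $\abs{f(\pm t)}=r$. These functions are increasing and lower
semicontinuous, and $r/K\le t_\pm(r)\le r$. Let $R$ maximize $Kr-t_+(r)-t_-(r)$ on $[0,N]$. Then $R\ge N/3$, and
$t_\pm(R)-t_\pm(r)\le K(R-r)$ for $r\le R$. Put $t_\pm=t_\pm(R)$ and $\omega_\pm=f(\pm t_\pm)/R$, and redefine
\[
f(\pm(t_\pm+a))=(R+Ka)\omega_\pm,\qquad a\ge0 .
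\]
The new map is $K$-Lipschitz. To check the lower bound, take $s\in[-t_-,t_+]$ and let $r=\abs{f(s)}$, $D=t_+-s$ and
$q=\langle f(t_+)-f(s),\omega_+\rangle$. We claim that $Kq\ge D$. If $s\ge0$, then $Kq\ge K(R-r)\ge t_+-t_+(r)\ge D$.
If $s<0$, then $D-R/K\ge r/K$, whence
\[
2Rq\ge D^2+R^2-r^2\ge 2RD/K+(1-K^{-2})(R^2-r^2)\ge 2RD/K .
\]
The claim gives $\abs{f(t_++a)-f(s)}^2\ge D^2+2Kaq+K^2a^2\ge(D+a)^2$. The other ray is symmetric. Finally,
$R\abs{\omega_+-\omega_-}\ge t_++t_-\ge2R/K$, so
\[
\abs{f(t_++a)-f(-t_--a')}\ge\bigl(R+\tfrac K2(a+a')\bigr)\abs{\omega_+-\omega_-}\ge t_++t_-+a+a'.\qedhere
\]
\end{proof}

The last tool is needed only in \S\ref{explproof}.

\begin{proposition}\label{capacity}
Let $\Phi\colon\Hp\to\C$ be a conformal map that extends to a homeomorphism of closures in the sphere. If a closed arc
$E\subset\R\cup\{\infty\}$ has harmonic measure $\omega$ at $z\in\Hp$, then
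\[
\dist(\Phi(z),\Phi(E))\le\frac{2\im z\,\abs{\Phi'(z)}}{\sin^2(\pi\omega/2)} .
\]
\end{proposition}

Indeed, Pommerenke~\cite{Po} proved that $\capa g(E)\ge(\capa E)^2$ when $g(\zeta)=\zeta+O(1)$ is univalent in $\abs\zeta>1$
and $E$ is a closed subset of the unit circle. Apply this to $2\im z\,\Phi'(z)/(\Phi-\Phi(z))$, transferred to $\abs\zeta>1$.
The arc then has capacity $\sin(\pi\omega/2)$, and a set in a disk has capacity at most the radius.

\section{Taut strings}\label{strings}

In this section and the next, $f$ is polygonal and $(K,\mu)$-bilipschitz with $\mu>1$. Its vertices are $P_j=f(t_j)$,
its image is $\Gamma$, and $\Omega$ is the component of $\C\setminus\Gamma$ lying on the left. After a rotation,
$f(t)$ tends to infinity in the directions $ie^{\mp i\alpha}$ as $t\to\pm\infty$, where $0<\alpha<\pi$. The speed $v$ on the
unbounded edges satisfies $v\sin\alpha>1$, as one sees by comparing $f(t)$ with $f(-t)$.

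For $x\in\R$ define the \emph{obstacles}
\[
O_x^+=\bigcup_{t>x}B(f(t),t-x),\qquad O_x^-=\bigcup_{t<x}B(f(t),x-t).
\]
They are connected, they cover $\Gamma\setminus\{f(x)\}$, and since $\mu>1$ their closures meet only at $f(x)$. Hence they do
not separate $f(x)$ from infinity in $\overline\Omega$. Each edge, divided at $f(x)$ if necessary, contributes a convex set to the
obstacles. The boundary of this set is $C^1$ except at $f(x)$, and consists of straight pieces and arcs of the \emph{vertex circles}
$\partial B(P_j,\abs{t_j-x})$.

Let $D_x$ be the component of $\overline\Omega\setminus(O_x^+\cup O_x^-)$ containing $f(x)$. The set removed from the plane is
connected and unbounded, so Proposition~\ref{cat} applies to $D_x$. Near infinity, $D_x$ is bounded by two rays at angles
$\pm(\alpha-\arcsin(1/v))$ to the upward vertical. Thus for large $h$ the set $D_x\cap\{\im w\ge h\}$ is a halfplane or a convex
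region that widens upward. A shortest path in $D_x$ from $f(x)$ to this set arrives vertically. Continue it by a vertical ray, and call the
result the \emph{string} $\gamma_x\colon[0,\infty)\to D_x$, parametrized by arclength. By~\eqref{pyth}, it is the only locally
shortest path in $D_x$ that starts at $f(x)$ and ends with an upward vertical ray.

Like any shortest path among such obstacles, $\gamma_x$ is a simple $C^1$ curve made of segments and arcs of vertex circles.
Conversely, every $C^1$ path of this form in $D_x$ is locally shortest. The string and its counterpart on the other side of $\Gamma$ together separate
$O_x^-$ from $O_x^+$. Therefore $\gamma_x$ turns right around $P_j$ when $t_j>x$, and left when $t_j<x$. It begins with a
straight piece, whose length we denote by $\sigma_1(x)\in(0,\infty]$. Put
\[
W(x,\sigma)=\gamma_x(\sigma),\qquad W_\sigma=\mathbf e=ie^{-i\theta},\qquad \nu=e^{-i\theta},
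\]
where $\theta(x,\sigma)$ is continuous in $\sigma$ and vanishes on the final ray. So $\nu$ is the right normal and $\theta$ increases in
right turns. We call $\sigma$ the \emph{height}.

\begin{lemma}\label{structure}
The map $W$ is a Lipschitz homeomorphism of $\overline\Hp$ onto $\overline\Omega$ that extends $f$ and has a locally Lipschitz
inverse in $\Omega$. The function $\theta$ is locally Lipschitz in $\Hp$. For $x$ outside a finite set, $\sigma_1$ is continuous,
$W$ is $C^1$, and $W_x=p\nu+T\mathbf e$, where
\begin{enumerate}[\upshape(i)]
\item $T=b'(x)+\theta$ for a Lipschitz function $b\colon\R\to\R$;
\item $\theta_x-T\theta_\sigma=p_\sigma$ and $-K/\sigma\le p_\sigma\le0$ almost everywhere;
\item $p\ge1$, and $p=1$ for $\sigma\ge\sigma_1(x)$;
\item $p^2+T^2\le K^2$ for $\sigma\le\sigma_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an arc around $P_j$ we have $W=P_j-(t_j-x)\nu$. Consequently, the segment joining an arc around $P_j$ to the next arc,
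around $P_k$, satisfies $\langle P_k-P_j,\nu\rangle=t_k-t_j$. Its direction and its length
$(\abs{P_k-P_j}^2-(t_k-t_j)^2)^{1/2}>0$ depend only on $j$ and $k$. A simple curve uses each such segment at most once, so only
finitely many ordered lists of vertices occur. A list and a value of $x$ determine a candidate path, and the condition that this
path be $\gamma_x$ is semialgebraic in $x$. Hence finitely many points, among which we include the $t_j$, divide $\R$ into intervals on which the
list is constant.

Let $x$ tend to an endpoint $x_0$ of such an interval. The pieces of $\gamma_x$ converge. Suppose first that no listed circle shrinks to
a point. Then the limit is a locally shortest path in $D_{x_0}$ ending with a vertical ray, so it is $\gamma_{x_0}$. If the circle
around $P_j$ does shrink, then $x_0=t_j$, and the part of the limit preceding that circle is a locally shortest loop, hence a point.
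Thus this circle is first in the list, the heights on its arc tend to $0$, and the remaining part again converges to $\gamma_{x_0}$. It follows
that $W$ is continuous on $\overline\Hp$, that $\theta$ is bounded and continuous in $\Hp$, and that $\theta_\sigma$ is locally bounded
in $\Hp$.

Over each interval, $\theta$ is continuous and piecewise smooth, so $W=f(x)+\int_0^\sigma\mathbf e$ is $C^1$. Since $d\mathbf e=\nu\,d\theta$
and $d\nu=-\mathbf e\,d\theta$, the identity $(W_x)_\sigma=\mathbf e_x$ reads
\begin{equation}\label{compat}
T_\sigma=p\,\theta_\sigma,\qquad p_\sigma=\theta_x-T\theta_\sigma .
\end{equation}
On an arc around $P_j$ we have $\abs{W-P_j}=\abs{t_j-x}$. On the straight piece following it we have $\langle W-P_j,\nu\rangle=x-t_j$ with
$\nu$ independent of $x$. Differentiation in $x$ gives $p=1$ in both cases. Hence $T_\sigma=\theta_\sigma$ on every piece, which is (i)
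with $b'(x)=T(x,0)-\theta(x,0)$.

On the initial piece, $T$ and $p_\sigma=\theta_x$ are constant in $\sigma$, and $W_x(x,0)=f'(x)$. This piece avoids the disks
$B(f(x+\tau),\abs\tau)$ for small $\tau$ of both signs. By scaling, $\abs{s\mathbf e-f'(x)}\ge1$ for all real $s$. As $\mathbf e$ points into
$\Omega$, this means $p(x,0)\ge1$. So $p$ decreases linearly from $p(x,0)\le K$ to $1$ if $\sigma_1<\infty$. If $\sigma_1=\infty$, then
$\theta_x=0$ and $p$ is constant. This proves (ii)--(iv), and~\eqref{compat} shows that $\theta$ is locally Lipschitz.

Finally, $W$ is Lipschitz with Jacobian $p\ge1$, so it is quasiregular. It maps $\Hp$ into $\Omega$ and equals $f$ on $\R$. It is proper,
because $\abs{W(x,\sigma)-f(0)}\ge\abs x$ and, for bounded $x$, the final rays start at bounded heights. Thus it has degree one. Nonconstant quasiregular
maps have positive local index at every point, so $W$ is a quasiconformal homeomorphism. Its inverse has bounded derivative.
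\end{proof}

\section{Distortion of fronts}\label{fronts}

A \emph{front} is a solution $\sigma=g(x)>0$ of the equation
\begin{equation}\label{ode}
g'=-T(x,g)=-b'(x)-\theta(x,g),
\end{equation}
or the image under $W$ of its graph. Exactly one front passes through each point of $\Hp$, and it continues in each direction unless
its height reaches $0$. Its image has velocity $p\nu$, so it is orthogonal to the strings. By Lemma~\ref{structure}(ii), the angle
$\vartheta(x)=\theta(x,g(x))$ satisfies
\begin{equation}\label{frontangle}
-K/g\le\vartheta'\le0 .
\end{equation}
(This holds for almost every front by Fubini's theorem, and then for all by continuity.)

Suppose that $p=1$ almost everywhere along a front $g_1$ over $(s,t)$. Then $p=1$ and $p_\sigma=0$ almost everywhere above it. Hence
$g_1$ and all higher fronts over $(s,t)$ are straight segments of length $t-s$. The region between $g_1$ and a higher front $g_2$
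is called a \emph{band} of width $t-s$. Its \emph{twist} is the constant $\Theta=\vartheta_2-\vartheta_1$, and its \emph{edges} lie on $\gamma_s$
and $\gamma_t$. By~\eqref{ode},
\begin{equation}\label{twist}
(g_2-g_1)'=-\Theta .
\end{equation}
Every turn of a string starts a band.

\begin{lemma}\label{ruling}
If $w$ lies on an arc of $\gamma_x$ around $P_j$, then the segment $[w,P_j)$ is a front over the interval between $x$ and $t_j$, and
$p=1$ almost everywhere along it.
\end{lemma}

\begin{proof}
If the segment contained a point $f(t)$, its length $\abs{t_j-x}$ would be at least $\abs{t-x}+\mu\abs{t_j-t}$, which is impossible. So it lies
in $\Omega$. The first coordinate $u$ of $W^{-1}$ has $\abs{\nabla u}=1/p\le1$, and it changes by $\abs{t_j-x}$ along the segment. Thus it
changes at unit rate. Each point $w'$ of the segment therefore lies on the boundary of $B(P_j,\abs{t_j-u(w')})$, a disk that the string through $w'$ does
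not enter. Hence that string is orthogonal to the segment, which is thus a front traversed with speed $1$.
\end{proof}

The next lemma limits spiraling. Its proof begins with the secant argument from Hopf's theorem on turning tangents.

\begin{lemma}\label{band}
A band of width $r$ with an edge of length $\Lambda$ has twist $\abs\Theta\le C(1+\sqrt{\Lambda/r})$.
\end{lemma}

\begin{proof}
Let $m\colon[0,l]\to\C$ be the middle string of the band, with unit speed. By~\eqref{twist}, $l\le\Lambda+r\abs\Theta/2$. So it is enough to prove
\begin{equation}\label{mid}
\abs\Theta\le2+16\sqrt{\pi l/r}.
\end{equation}
The band is parametrized injectively by $m(\sigma)+a\nu(\sigma)$, $\abs a<r/2$. Hence the curvature $\kappa$ of $m$ satisfies $\abs\kappa\le2/r$, and the
area is $rl$. We may assume $l>r$. Outside $I=[r/2,l-r/2]$ the curve $m$ turns by at most $2$.

The curves $m_\pm=m\pm r\nu/4$ are disjoint, so $\arg(m_+(\sigma')-m_-(\sigma))$ has a continuous branch on $I\times I$. On the diagonal it equals
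$-\theta$ up to a constant. Going along two sides of the square instead, we see that the net turning over $I$ is a sum of two terms. One is the change of
$\arg(w-w_0)$ along $m_+|_I$, where $w_0$ is an endpoint of $m_-|_I$. The other has the same form with $m_+$ and $m_-$ exchanged.

The half-band $U=\{0<a<r/2\}$ is simply connected and omits $w_0$, so it carries a branch $A$ of $\arg(w-w_0)$. For $\abs a\le3r/8$ the Euclidean
metric $(1-\kappa a)^2d\sigma^2+da^2$ is at least $d\sigma^2/16+da^2$. Hence $U$ contains $B(m_+(\sigma),r/8)$ for each $\sigma\in I$. Every level set of $A$
that meets $m_+(I)$ contains a diameter of such a disk. By the coarea formula and rearrangement,
\[
\frac r4\,\operatorname*{osc}_{m_+(I)}A\le\iint_U\frac{1}{\abs{w-w_0}}\le2\sqrt{\pi\operatorname{area}U}\le2\sqrt{\pi rl}.
\]
The second term is estimated in the same way, and~\eqref{mid} follows.
\end{proof}

We now show that fronts are $K$-Lipschitz up to an error of lower order.

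\begin{lemma}\label{slope}
Let $g$ be a front over an interval with endpoints $s$ and $t$, in either order, where $g(t)=0$ is allowed. With $\Delta=\abs{t-s}$,
\[
g(s)\le g(t)+K\Delta+C\bigl(\Delta+\sqrt{g(s)\Delta}\,\bigr).
\]
\end{lemma}

\begin{proof}
By reflection we may assume $s<t$. First suppose that $\gamma_s$ makes no right turn below the height $g(s)$. We claim that
\begin{equation}\label{noturn}
g(s)\le g(t)+K\Delta .
\end{equation}
Consider the closed Jordan region $U=W(\{s\le x\le t,\ 0\le\sigma\le g(x)\})$. Its side on $\gamma_s$ bends only away from $U$. By~\eqref{frontangle}, so
does its side on the front. These two sides are therefore shortest paths in $U$, and they meet at a right angle. By~\eqref{pyth}, the distance in $U$ from $f(s)$
to $W(t,g(t))$ is at least $g(s)$. The other two sides join these points and have total length at most $K\Delta+g(t)$. This proves~\eqref{noturn}.

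In general, define $s=x_0<x_1<\dots<x_N=t$ and fronts $g_i$ as follows. If $\gamma_{x_i}$ makes no right turn below the height $g(x_i)$, let $x_{i+1}=t$ and
$g_i=g$. Otherwise, let $g_i$ be the front through the point where its first right turn begins, and let $x_{i+1}=\min(t_j,t)$, where $P_j$ is the center of
that turn. The process stops because there are finitely many vertices. In both cases~\eqref{noturn} gives
\begin{equation}\label{step1}
g_i(x_i)-g_i(x_{i+1})\le K(x_{i+1}-x_i).
\end{equation}

In the second case, $g_i$ and $g$ bound a band over the whole interval $(s,x_{i+1})$. Indeed, $p=1$ along $g_i$ over $(x_i,x_{i+1})$ by Lemma~\ref{ruling}. If
$i\ge1$, the front $g_{i-1}$ ends at height $0$ at $x_i$. So $g_i$ continues over $[s,x_i]$ between $g_{i-1}$ and $g$, where $p=1$ by induction. The left edge
of this band has length at most $g(s)$. By~\eqref{twist} and Lemma~\ref{band},
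\begin{equation}\label{step2}
(g-g_i)(x_i)-(g-g_i)(x_{i+1})\le C(x_{i+1}-x_i)\Bigl(1+\sqrt{\frac{g(s)}{x_{i+1}-s}}\,\Bigr).
\end{equation}
This is trivial in the first case. Add~\eqref{step1} and~\eqref{step2}, sum over $i$, and use
$\sum(x_{i+1}-x_i)(x_{i+1}-s)^{-1/2}\le2\sqrt\Delta$.
\end{proof}

\begin{lemma}\label{key}
There is an absolute constant $K_0\ge4$ such that the following holds for $K\ge K_0$, $x\in\R$ and $\sigma>0$.
\begin{enumerate}[\upshape(a)]
\item If $\abs\tau\le\sigma/(4K)$, the front through $(x,\sigma)$ reaches $\gamma_{x+\tau}$ at a height between $\sigma/2$ and $2\sigma$. Its angle changes by at most
$1/2$ on the way, and
\begin{equation}\label{bslope}
\abs{b(x+\tau)-b(x)+\theta(x,\sigma)\tau}\le K\abs\tau+C\sqrt{\sigma\abs\tau}.
\end{equation}
\item If $\sigma'\ge\sigma$, then $\abs{\theta(x,\sigma')-\theta(x,\sigma)}\le C\sqrt K\,(1+\log(\sigma'/\sigma))$.
\end{enumerate}
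\end{lemma}

\begin{proof}
(a) For large $K$, Lemma~\ref{slope} applied in both directions keeps the height in $[\sigma/2,2\sigma]$. So the front does not end, and
$\abs{g(x+\tau)-\sigma}\le K\abs\tau+C\sqrt{\sigma\abs\tau}$. The bound on the angle follows from~\eqref{frontangle}. Integrating~\eqref{ode} now
gives~\eqref{bslope}, because $\abs\tau\le\sqrt{\sigma\abs\tau}$.

(b) It suffices to treat $\sigma'\le2\sigma$. If $\gamma_x$ turns between these heights, take the first point in this range that belongs to an arc, say around $P_j$.
The front through that point ends at $P_j$, so $\abs{t_j-x}>\sigma/(4K)$ by (a). By Lemma~\ref{ruling}, the rest of $\gamma_x([\sigma,\sigma'])$ is an edge of a
band of width $\abs{t_j-x}$. Apply Lemma~\ref{band}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Replacing $L$ with $K_0\ell$ if it is smaller affects only the constant $C$, so we assume $L\ge K_0\ell$. By Lemma~\ref{approx}, scaling and the Arzel\`a--Ascoli
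theorem, it is enough to consider $f$ as in \S\ref{strings} with $K\ge K_0$. Given $q\in(0,1)$, we will extend $f$ to a locally bilipschitz homeomorphism
$F\colon\Hp\to\Omega$, continuous up to the boundary, such that almost everywhere
\begin{equation}\label{goal}
\norm{DF}\le\frac{K+C\sqrt K\log K}{\sqrt{1-q^2}},\qquad\norm{(DF)^{-1}}\le\frac1q .
\end{equation}
The lower halfplane is handled in the same way. The resulting homeomorphism of $\C$ has the required constants: integrate along a segment, and in the case of
$F^{-1}$ use the bound for $f^{-1}$ between the first and last points where the segment meets $\Gamma$.

The map $W$ itself will not do, because the shear $T$ can be much larger than $K$. We correct it by averaging $b$, on a scale that vanishes where the strings are
still straight. Let $\delta=K^{-1/2}$ and, for $y\ge0$,
\[
d(x,y)=\inf_{x'\in\R}\bigl\{8K\abs{x-x'}+(y-\sigma_1(x'))_+\bigr\},\qquad\rho(x,y)=\frac{\delta\,d(x,y)}{4K}.
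\]
Then $0\le d\le(y-\sigma_1(x))_+\le y$, and $\rho$ is Lipschitz with $\abs{\rho_x}\le2\delta$ and $\abs{\rho_y}\le\delta/(4K)$. Define the Lipschitz function
\[
S(x,y)=y+m(x,\rho(x,y))-b(x),\qquad\text{where}\quad m(x,\rho)=\frac12\int_{-1}^1b(x+\rho\tau)\,d\tau .
\]
We claim that almost everywhere, with $p$ and $T$ evaluated at $(x,S(x,y))$,
\begin{equation}\label{claim}
\abs{S_y-1}\le\delta,\qquad p^2+(T+S_x)^2\le M^2,\qquad M:=K+C\sqrt K\log K .
\end{equation}

On the set $\{d=0\}$ we have $S=y$, so $S_x=0$ and $S_y=1$ almost everywhere there. Since $\sigma_1$ is continuous off a finite set, almost every point of $\{d=0\}$ has
$y\le\sigma_1(x)$. Thus~\eqref{claim} follows from Lemma~\ref{structure}(iv).

Now fix a point with $d>0$. Put $\theta^*=\theta(x,\delta d)$ and $\beta(\tau)=b(x+\tau)-b(x)+\theta^*\tau$. Inequality~\eqref{bslope} at the height $\delta d=4K\rho$ gives
\[
\abs{\beta(\tau)}\le(K+C\sqrt K)\rho\le2K\rho\qquad\text{for }\abs\tau\le\rho,
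\]
after increasing $K_0$ if necessary. Let $\bar\beta$ be the mean of $\beta$ over $[-\rho,\rho]$. Then
\[
S-y=\bar\beta,\qquad m_x=\frac{\beta(\rho)-\beta(-\rho)}{2\rho}-\theta^*,\qquad m_\rho=\frac1\rho\Bigl(\frac{\beta(\rho)+\beta(-\rho)}2-\bar\beta\Bigr).
\]
Hence $\abs{S-y}\le\delta d/2$ and $\abs{m_\rho}\le4K$, which yields $\abs{S_y-1}\le\delta$. Also $S>y-d\ge\sigma_1(x)$, so $p=1$. By Lemma~\ref{structure}(i),
$T+S_x=\theta(x,S)+m_x+m_\rho\rho_x$. Therefore
\[
\abs{T+S_x}\le K+C\sqrt K+\abs{\theta(x,S)-\theta(x,d)}+\abs{\theta(x,d)-\theta^*}.
\]
The last term is at most $C\sqrt K\log K$ by Lemma~\ref{key}(b). It remains to show that
\begin{equation}\label{angles}
\abs{\theta(x,S)-\theta(x,d)}\le C\sqrt K .
\end{equation}
Note that $y/2\le S\le2y$. If $d\ge y/4$, then Lemma~\ref{key}(b) gives~\eqref{angles}. If $d<y/4$, the definition of $d$ provides $x'$ with $\abs{x-x'}\le d/(4K)$ and
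$\sigma_1(x')\ge y-2d\ge y/2$. By Lemma~\ref{key}(a), the fronts through $(x,d)$ and $(x,y/4)$ both reach $\gamma_{x'}$ at heights at most $y/2$. There $\gamma_{x'}$ is
still straight, so $\abs{\theta(x,d)-\theta(x,y/4)}\le1$. Lemma~\ref{key}(b) compares the heights $y/4$ and $S$, and completes the proof of~\eqref{angles} and
of~\eqref{claim}.

Since $S(x,0)=0$ and $S_y\ge1-\delta$, the map $(x,y)\mapsto(x,S)$ is a bilipschitz homeomorphism of $\overline\Hp$ fixing $\R$. Define
\[
F(x+iy)=W\bigl(x,S(x,\lambda y)\bigr),\qquad\lambda=\frac{Mq}{(1-\delta)\sqrt{1-q^2}} .
\]
In the frame $(\nu,\mathbf e)$,
\[
DF=\begin{pmatrix}p&0\\ \tilde T&n\end{pmatrix},\qquad\tilde T=T+S_x,\qquad n=\lambda S_y .
\]
Bounding operator norms by Hilbert--Schmidt norms and using $p\ge1$, we obtain
\[
\norm{DF}^2\le M^2+n^2\le\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^2\frac{M^2}{1-q^2}
\]
and
\[
\norm{(DF)^{-1}}^2\le\frac1{p^2}+\frac{p^2+\tilde T^2}{p^2n^2}\le1+\frac{M^2}{n^2}\le\frac1{q^2}.
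\]
As $\delta M\le C\sqrt K$, this is~\eqref{goal}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), (c) and the final statement, take $\ell'=\ell/B$, $\ell'=(1-\varepsilon)\ell$ and $\ell'=\ell/\sqrt2$, respectively. For (b), regard $f$ as
$(L,\tilde\ell)$-bilipschitz with $\tilde\ell=c\,\varepsilon^{5/2}\ell$. If the absolute constant $c>0$ is small enough, the numerator in Theorem~\ref{main} is at most
\[
L\bigl(1+C(\tilde\ell/L)^{2/5}\bigr)\le(1+\varepsilon/4)L .
\]
The choice $\ell'=\sqrt\varepsilon\,\tilde\ell/2$ then gives $L'\le(1+\varepsilon/4)^2L\le(1+\varepsilon)L$.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{explproof}

Let $\Omega$ be the component to the left of $\Gamma=f(\R)$. Take a conformal map $\Phi$ of $\Hp$ onto $\Omega$ fixing $\infty$, with boundary values $\phi$. The
homeomorphism $\psi=f^{-1}\circ\phi$ of $\R$ is increasing. Since $\Gamma$ is a chordarc curve, $\phi$ is locally absolutely continuous and $\log\abs{\Phi'}$ is the Poisson
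integral of $\log\abs{\phi'}$; see~\cite{JK}. Hence $\psi$ is locally absolutely continuous, and $\psi'\ge\abs{\phi'}/L$ almost everywhere.

Fix $z=x+iy\in\Hp$ and $r>0$. The rays $(-\infty,x-ry]$ and $[x+ry,\infty)$ each have harmonic measure $\omega=\pi^{-1}\arctan(1/r)$ at $z$. Let $d_-$ and $d_+$ be the distances
from $\Phi(z)$ to their images. Proposition~\ref{capacity} bounds $\max(d_-,d_+)$ when applied to each ray, and bounds $\min(d_-,d_+)$ when applied to their union, which is an arc
through $\infty$. Since $\psi$ is increasing, we get
\begin{equation}\label{incr}
\begin{split}
\ell\bigl(\psi(x+ry)-\psi(x-ry)\bigr)&\le d_-+d_+\le2y\abs{\Phi'(z)}\Bigl(\frac1{\sin^2(\pi\omega/2)}+\frac1{\sin^2\pi\omega}\Bigr)\\
&=2y\abs{\Phi'(z)}\bigl(3(1+r^2)+2r\sqrt{1+r^2}\,\bigr).
\end{split}
\end{equation}
In particular $\psi$ grows at most quadratically, which justifies the integrals below. Using the probability density $k(s)=\frac34(1+s^2)^{-5/2}$, define
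\[
\Psi(x+iy)=\int_\R(1+is)\,k(s)\,\psi(x+sy)\,ds .
\]
This is a smooth map of $\Hp$ into $\Hp$ with boundary values $\psi$, and
\[
D\Psi(z)=\int_\R\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}k(s)\,\psi'(x+sy)\,ds .
\]
The matrix is symmetric and positive definite, so $\Psi$ is injective on the convex set $\Hp$.

The larger eigenvalue is at most the trace. Integrating by parts and using~\eqref{incr},
\[
\begin{split}
\operatorname{tr}D\Psi(z)&=\frac9{4y}\int_0^\infty\bigl(\psi(x+ry)-\psi(x-ry)\bigr)\frac{r\,dr}{(1+r^2)^{5/2}}\\
&\le\frac92\Bigl(3+\frac\pi2\Bigr)\frac{\abs{\Phi'(z)}}\ell<\frac{21\abs{\Phi'(z)}}{\ell} .
\end{split}
\]
For the smaller eigenvalue, let $\xi=(\cos\chi,\sin\chi)$ and substitute $s=\tan t$. The measure $dt/\pi$ is then the harmonic measure at $z$, and the geometric mean of $\abs{\cos}$
over a period is $1/2$. By Jensen's inequality,
\[
\begin{split}
\langle D\Psi(z)\xi,\xi\rangle&\ge\frac{3\pi}{4L}\int_{-\pi/2}^{\pi/2}\cos t\,\cos^2(t-\chi)\,\abs{\phi'(x+y\tan t)}\,\frac{dt}\pi\\
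&\ge\frac{3\pi}{32L}\abs{\Phi'(z)}>\frac{\abs{\Phi'(z)}}{3.4\,L}.
\end{split}
\]

Thus $G=\Psi\circ\Phi^{-1}$ extends $f^{-1}$ to $\Omega$, with $\norm{DG}\le21/\ell$ and $\norm{(DG)^{-1}}\le3.4\,L$. The same construction maps the other component into the lower
halfplane. Together they give a continuous injection $G\colon\C\to\C$, which is $(21/\ell)$-Lipschitz by the segment argument of \S\ref{mainproof}. It is quasiconformal, hence surjective.
Its inverse extends $f$ and has derivative bounded by $3.4\,L$ off the real line, so it is the required automorphism. \qed

\section{Examples}\label{examples}

All the lower bounds come from folding the line into a wedge, as in~\cite[\S5]{Ko12}, but here the angle is allowed to vary. For $0<\beta<\pi/2$ the map
\[
f_\beta(x)=\abs x\cos\beta+ix\sin\beta
\]
is $(1,\sin\beta)$-bilipschitz.

\begin{example}\label{ex1}
No $1$-Lipschitz extension $F\colon\C\to\C$ of $f_\beta$ is surjective. Thus $L'=L$ is impossible, however small $\ell'$ is.
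\end{example}

\begin{proof}
Square the inequality $\abs{F(z)-f_\beta(t)}\le\abs{z-t}$ and let $t\to\pm\infty$. This gives $\langle F(z),e^{\pm i\beta}\rangle\ge\pm\re z$. The sum of these two inequalities shows that
$\re F\ge0$.
\end{proof}

\begin{example}\label{ex2}
If $f_\beta$ extends to an $(A,B^{-1}\sin\beta)$-bilipschitz automorphism $F$, then
\begin{equation}\label{lower}
B\ge\cos\alpha+\alpha\sin\alpha,\qquad\text{where}\quad\alpha=\arcsin\frac{\cos\beta}A .
\end{equation}
\end{example}

\begin{proof}
The segment $J=[f_\beta(-1),f_\beta(1)]$ has length $2\sin\beta$. So $F^{-1}(J)$ is a path from $-1$ to $1$ of length at most $2B$. For $\abs x<1$ we have
$\dist(f_\beta(x),J)=(1-\abs x)\cos\beta$, so the path avoids the disk $B(x,(1-\abs x)\sin\alpha)$. These disks fill the interior of the convex hull of $B(0,\sin\alpha)$ and the points
$\pm1$. Projecting onto the hull, we see that the length of the path is at least half of its perimeter. That half is $2\cos\alpha+2\alpha\sin\alpha$.
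\end{proof}

The right side of~\eqref{lower} exceeds $1$, so $\ell'=\ell$ is impossible as well. Letting $\beta\to0$ shows that a pair of factors $(A,B)$ that works for all large $L/\ell$ must satisfy
\[
B\ge\cos\alpha+\alpha\sin\alpha,\qquad\alpha=\arcsin(1/A),
\]
whereas $B>1/\cos\alpha$ is sufficient by Corollary~\ref{cor}(a). Both thresholds equal $1+\alpha^2/2+O(\alpha^4)$. Hence for $\ell'=(1-\varepsilon)\ell$ the best factor $A$ in this regime is
asymptotic to $1/\sqrt{2\varepsilon}$ as $\varepsilon\to0$, and the order in Corollary~\ref{cor}(c) is sharp. For $A=B=1.3$ the necessary condition fails, since its right side exceeds $1.31$.
Rescaling $f_\beta$ to be $L$-bilipschitz, we conclude that the optimal coefficient of linear growth lies between $1.3$ and $\sqrt2$. We do not know its exact value.

\end{document}
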